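\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hp}{\widehat{\psi}}

\title{Convergence Rates for the Scalogram of a Squared Gaussian Envelope via Characteristic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a single elementary proof of the two limit theorems of G.-R.~Liu for the analytic wavelet transform of the squared envelope of a Gaussian process with long-memory parameter $\beta$. We compare the wavelet coefficients before taking their moduli. They are Gaussian quadratic forms, so their characteristic functions are explicit. No Stein method, Malliavin calculus, anti-concentration inequality or fractional integration is needed. The rates also improve. For $\beta<1/2$, the exponent $2/9$ in the Kolmogorov metric becomes $1-\varepsilon$ in multidimensional total variation. For $\beta>1/2$, the exponent of the Wasserstein rate is doubled, up to an arbitrarily small loss.
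\end{abstract}

\noindent\textit{Keywords:} analytic wavelet transform; characteristic functions; Gaussian quadratic forms; long-range dependence; rate of convergence.

\section{Introduction}
This paper studies the modulus $U[s]Y$ of the analytic wavelet transform, at a large scale $s$, of the squared envelope $Y$ of a stationary Gaussian process with long-memory parameter $\beta\in(0,1)$. Liu \cite{Liu} found two regimes and obtained a convergence rate in each, by two different methods.

For $\beta<1/2$, he expands $U^2[s]Y$ into Wiener chaoses of orders $0$, $2$ and $4$, estimates the three parts separately, and applies the Carbery--Wright inequality, following Anh, Leonenko, Olenko and Vaskovych \cite{ALOV}. For $\beta>1/2$, he uses the multivariate Malliavin--Stein bound \cite{NP}. This leads to a fourfold singular integral, which he controls through the Hardy--Littlewood--Sobolev theorem.

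Our contribution is one short argument for both regimes, resting on three observations.
\begin{enumerate}
\item The square need not be expanded. Every real linear combination of the wavelet coefficients is a Gaussian quadratic form, whose characteristic function is a product over eigenvalues. Fourier inversion then compares the laws of the coefficients, and hence of their moduli.
\item The fourfold integral is bounded by a double integral in which the spectral density is squared. One estimate of a double integral therefore serves both regimes.
\item Moduli are unchanged by a global sign. In the Gaussian regime we may thus replace the characteristic function by its real part, which cancels the third cumulant.
\end{enumerate}
Theorems \ref{thm:1} and \ref{thm:2} contain the two theorems of \cite{Liu} under the same hypotheses, once a slip in the printed formula for the non-Gaussian limit is corrected (Remark \ref{rem:Z}). Theorem \ref{thm:1} also gives a rate in the multidimensional Kolmogorov distance, which was asked for in \cite[Remark 4]{Liu}.

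The general tools are known, and we reprove the simple forms that we use. The eigenvalue description of a filtered squared envelope goes back to Kac and Siegert \cite{KS}. Herry, Malicet and Poly \cite{HMP1,HMP2} derive smoothness of laws from spectral remainders, as we do in Lemma \ref{lem:smooth}(a). The passage to total variation with exponent $1-\varepsilon$ in Lemma \ref{lem:smooth}(b) appears in Bally, Caramellino and Poly \cite{BCP} and, in Fourier form, in \cite{Ras,IR}. The cancellation of the odd Edgeworth term under symmetry is classical \cite{Esseen}. The rescaling and the treatment of slowly varying functions follow \cite{ALOV,Liu}.

Related results without an $\varepsilon$ loss have been obtained by Malliavin calculus. Zintout \cite{Zin} proved a total variation bound for scalar double integrals that is linear in the distance between the kernels. Optimal Gaussian rates in terms of third and fourth cumulants are given in \cite{BBNP}, and for vectors in \cite{CCL}. We do not use these results.

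Section \ref{sec:prelim} represents the wavelet coefficients as quadratic forms. Section \ref{sec:main} states the theorems and the key lemmas, and Section \ref{sec:concl} comments on them. Section \ref{sec:proofs} contains the proofs, apart from one estimate on slowly varying functions, which is proved in the appendix.

\section{Preliminaries}\label{sec:prelim}
We write $a\lesssim b$ if $a\le Cb$ for all sufficiently large $s$. The constant and the threshold for $s$ may depend on fixed parameters, but not on the variables $s,\theta,\lambda,\mu$.

\subsection{Analytic wavelet transform}
Let $\psi$ be a real function, not identically zero, with Fourier transform $\hp(u)=\int e^{-iut}\psi(t)\,dt$. We assume that $\psi,\hp\in L^1(\R)$ and $\hp(0)=0$. Then $\hp$ is continuous, vanishes at infinity, and satisfies $\hp(-u)=\overline{\hp(u)}$. With $\psi_s=s^{-1}\psi(\cdot/s)$ and $\mathcal H$ the Hilbert transform, put
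\[
\mathcal W_sY=Y\star\psi_s+i\,Y\star\mathcal H\psi_s,\qquad U[s]Y=|\mathcal W_sY|.
\]
As in \cite{Liu}, the two convolutions act on a stationary process through their transfer functions $\hp(su)$ and $-i\,\mathrm{sgn}(u)\hp(su)$. So $\mathcal W_s$ is the filter with transfer function $2\hp(su)1_{\{u>0\}}$.

\subsection{Envelope of stationary Gaussian processes}
Let $X$ be a real centered stationary Gaussian process with spectral density $f\in L^1(\R)$.

\begin{Assumption}\label{ass}
\textup{(i)} $f(\lambda)=L(1/|\lambda|)|\lambda|^{\beta-1}$, where $\beta\in(0,1)$ and $L>0$ is locally bounded and slowly varying at infinity.

\textup{(ii)} There is a regularly varying function $g_\tau$ of index $\tau\le0$, tending to $0$ at infinity, such that for all large $x$,
\[
\left|\frac{L(\eta x)}{L(x)}-1\right|\le Cg_\tau(x)\int_1^\eta y^{\tau-1}dy,\qquad\eta\ge1 .
\]
\end{Assumption}
This is Assumption 1 of \cite{Liu}. Local boundedness means boundedness on every interval $(0,a]$, which is how it is used there.

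Let $W$ be the complex white noise in the spectral representation of $X$. For $a\in L^2(0,\infty)$ write $W(a)=\int_0^\infty a\,dW$. These variables are centered and jointly Gaussian, with $\E[W(a)\overline{W(a')}]=\langle a,a'\rangle$ and $\E[W(a)W(a')]=0$. The squared envelope of $X$ is
\[
Y(t)=|X(t)+i\mathcal HX(t)|^2=4\,\big|W(e^{it\cdot}\sqrt f)\big|^2 .
\]

We identify a kernel $K\in L^2((0,\infty)^2)$ with its integral operator, so that $\|K\|_2$ is the Hilbert--Schmidt norm. The double integral
\[
Q(K)=\iint K(\lambda,\mu)\,W(d\lambda)\overline{W(d\mu)}
\]
is the linear isometry into $L^2(\Omega)$ with $Q(a\otimes\overline{a'})=W(a)\overline{W(a')}-\langle a,a'\rangle$. It satisfies $\overline{Q(K)}=Q(K^*)$.

Suppose that $K$ is self-adjoint, with orthonormal eigenvectors $e_j$ and eigenvalues $\kappa_j$ ordered so that $|\kappa_1|\ge|\kappa_2|\ge\cdots$. Then $Q(K)=\sum_j\kappa_j(|W(e_j)|^2-1)$, and the $|W(e_j)|^2$ are independent standard exponential variables. Hence
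\begin{equation}\label{eq:cf}
\E e^{iQ(K)}=\prod_j\frac{e^{-i\kappa_j}}{1-i\kappa_j}
=\exp\Big(-\frac12\sum_j\log(1+\kappa_j^2)-i\sum_j(\kappa_j-\arctan\kappa_j)\Big).
\end{equation}
We put $R_m(K)=(\sum_{j>m}\kappa_j^2)^{1/2}$. By Schmidt's approximation theorem, this is the Hilbert--Schmidt distance from $K$ to the operators of rank at most $m$. In particular $|R_m(K)-R_m(K')|\le\|K-K'\|_2$.

For a function $q$ on $\R$ and a weight $w\ge0$ on $(0,\infty)$, define
\[
T[q,w](\lambda,\mu)=q(\lambda-\mu)\sqrt{w(\lambda)w(\mu)} .
\]
With $\phi_t(u)=8e^{itu}\hp(u)1_{\{u>0\}}$, set $A_w(t)=Q(T[\phi_t,w])$ whenever this kernel is square integrable. Note that $A_{cw}=cA_w$ for constants $c>0$.

Given distinct times $t_1,\dots,t_n$, define the random vector $V_w\in\R^{2n}$ by
\[
(V_w)_{2k-1}-i(V_w)_{2k}=A_w(t_k),\qquad k=1,\dots,n.
\]
For $\theta\in\R^{2n}$ and $u\ge0$, put
\begin{equation}\label{eq:q}
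q_\theta(u)=4\hp(u)\sum_{k=1}^n(\theta_{2k-1}+i\theta_{2k})e^{it_ku},\qquad q_\theta(-u)=\overline{q_\theta(u)}.
\end{equation}
This function is continuous and vanishes at infinity, and $\|q_\theta\|_p\lesssim|\theta|$ for $1\le p\le\infty$.

\begin{Lemma}\label{lem:rep}
\textup{(a)} The process $t\mapsto\mathcal W_sY(st)$ has the same finite-dimensional distributions as $A_w$ with $w=s^{-1}f(\cdot/s)$.

\textup{(b)} The operator $T[q_\theta,w]$ is self-adjoint, and $\theta\cdot V_w=Q(T[q_\theta,w])$. If $\theta\ne0$, then $q_\theta$ is not identically zero.
\end{Lemma}

\section{Main results}\label{sec:main}
One distance is enough for both theorems.

\begin{Definition}
For random vectors $B,B'$ in $\R^d$, let $\Delta(B,B')=\sup_H|\E H(B)-\E H(B')|$, where $H$ ranges over the measurable functions with $|H(x)|\le1+|x|$.
\end{Definition}
Taking indicators shows that $\Delta$ dominates the total variation distance $d_{\rm TV}$, and hence the Kolmogorov distance $d_{\rm Kol}$. Taking $H=h-h(0)$ with $h$ $1$-Lipschitz shows that it dominates the Wasserstein distance $d_{\rm W}$.

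\subsection{Non-central limit theorem}
For $\beta<1/2$, let $w_\infty(\lambda)=\lambda^{\beta-1}$ and
\[
Z_s(t)=s^{2\beta}L^{-2}(s)\,U^2[s]Y(st),\qquad Z(t)=|A_{w_\infty}(t)|^2 .
\]
Lemma \ref{lem:HS} below shows that $Z$ is well defined.

\begin{Theorem}\label{thm:1}
Let Assumption \ref{ass} hold with $0<\beta<1/2$ and $-\tau<(1-2\beta)/4$. For all $t_1,\dots,t_n\in\R$ and $\varepsilon\in(0,1)$,
\[
d_{\rm TV}\big((Z_s(t_k))_{k\le n},\,(Z(t_k))_{k\le n}\big)\lesssim g_\tau(s)^{1-\varepsilon}.
\]
In particular, for all $c_1,\dots,c_n\in\R$,
\[
d_{\rm Kol}\Big(\sum_kc_kZ_s(t_k),\,\sum_kc_kZ(t_k)\Big)\lesssim g_\tau(s)^{2/9}.
\]
\end{Theorem}

\begin{Remark}\label{rem:Z}
In \cite{Liu} the limit is given by its chaos expansion. Our proof does not use that expansion, but we record it for comparison. Let $I_p$ denote the $p$-fold Wiener--It\^o integral over $\R^p$. Then $A_{w_\infty}(t)=I_2(k)+iI_2(\tilde k)$, where
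\[
k=2e^{it(\lambda_1+\lambda_2)}|\lambda_1\lambda_2|^{\frac{\beta-1}2}\hp(\lambda_1+\lambda_2)1_{\{\lambda_1\lambda_2<0\}},
\qquad\tilde k=-i\,\mathrm{sgn}(\lambda_1+\lambda_2)\,k .
\]
The product formula \cite{Major}, applied as in \cite[Section 5.2]{Liu}, gives
\[
Z(t)=4\|k\|_2^2+4I_2(k\otimes_1k+\tilde k\otimes_1\tilde k)+I_4(k\otimes k+\tilde k\otimes\tilde k),
\]
where $k\otimes_1k(\lambda_1,\lambda_2)=\int k(\lambda_1,\xi)k(\lambda_2,-\xi)\,d\xi$. The first and last terms are exactly $Z^{(0)}$ and $Z^{(2)}(t)$ of \cite{Liu}. The middle term is the double integral of
\begin{multline*}
32\,e^{it(\lambda_1+\lambda_2)}|\lambda_1\lambda_2|^{\frac{\beta-1}2}1_{\{\lambda_1\lambda_2<0\}}\\
\times\int_\R\frac{\hp(\lambda_1+\xi)\hp(\lambda_2-\xi)}{|\xi|^{1-\beta}}\,1_{\{\lambda_1\xi<0\}}1_{\{(\lambda_1+\xi)(\lambda_2-\xi)<0\}}\,d\xi .
\end{multline*}
The formula for $Z^{(1)}(t)$ in the arXiv version of \cite{Liu} has $8$ in place of $32$ and lacks the factor $1_{\{\lambda_1\xi<0\}}$. This is a slip in evaluating the contraction, and Theorem \ref{thm:1} is stated with the corrected limit.
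\end{Remark}

The next two lemmas are used for both theorems. The first is the estimate of the double integral.

\begin{Lemma}\label{lem:HS}
For $q\in L^1\cap L^\infty$,
\[
\|T[q,w]\|_2\le\|q\|_\infty\int_0^1w+\|q\|_2\Big(\int_1^\infty w^2\Big)^{1/2}.
\]
\end{Lemma}

Call a family $(B_s)$ of random vectors in $\R^d$ \emph{uniformly smooth} if, for each integer $m\ge1$,
\[
\E|B_s|^m\lesssim1\qquad\text{and}\qquad|\E e^{i\theta\cdot B_s}|\lesssim(1+|\theta|)^{-m}.
\]
The constants and the threshold for $s$ may depend on $m$.

\begin{Lemma}\label{lem:smooth}
\textup{(a)} Let $\theta\cdot B_s=Q(K_{s,\theta})$ with $K_{s,\theta}$ self-adjoint. If $\|K_{s,\theta}\|_2\lesssim|\theta|$, and $R_m(K_{s,\theta})\gtrsim|\theta|$ for each $m$, then $(B_s)$ is uniformly smooth.

\textup{(b)} Let $(B_s)$ and $(B_s')$ be uniformly smooth, let $0<\eta_s\to0$, and suppose that
\[
|\E e^{i\theta\cdot B_s}-\E e^{i\theta\cdot B_s'}|\lesssim\eta_s(1+|\theta|)^6 .
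\]
Then $\Delta(B_s,B_s')\lesssim\eta_s^{1-\varepsilon}$ for every $\varepsilon\in(0,1)$.
\end{Lemma}

\subsection{Central limit theorem}
Let $\Psi$ be the $2n\times2n$ matrix whose $(k,l)$ block of size $2\times2$ is
\[
\int_0^\infty\begin{pmatrix}\cos((t_k-t_l)u)&\sin((t_k-t_l)u)\\-\sin((t_k-t_l)u)&\cos((t_k-t_l)u)\end{pmatrix}|\hp(u)|^2du .
\]

\begin{Theorem}\label{thm:2}
Let Assumption \ref{ass}\textup{(i)} hold with $1/2<\beta<1$, and let $t_1,\dots,t_n$ be distinct. Then $\Psi$ is positive definite. There are centered normal vectors $\mathbf N_s=(N_{1,s},\dots,N_{2n,s})$, with covariance matrices converging to $16\|f\|_2^2\Psi$, such that for every $\varepsilon>0$,
\begin{equation}\label{eq:clt}
\Delta\Big(\big(s^{1/2}U[s]Y(st_k)\big)_{k\le n},\ \Big(\sqrt{N_{2k-1,s}^2+N_{2k,s}^2}\Big)_{k\le n}\Big)\lesssim s^{-\min(4\beta-2,\,1)+\varepsilon}.
\end{equation}
In particular, if $c_1^2+\dots+c_n^2\le1$, then
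\begin{multline}\label{eq:W}
d_{\rm W}\Big(\sum_kc_ks^{1/2}U[s]Y(st_k),\ \sum_kc_k\sqrt{N_{2k-1,s}^2+N_{2k,s}^2}\Big)\\
\lesssim\begin{cases}s^{-1/2},&3/4\le\beta<1,\\ s^{1-2\beta}L^2(s),&1/2<\beta<3/4.\end{cases}
\end{multline}
\end{Theorem}

The bound \eqref{eq:W} is that of \cite[Theorem 2]{Liu}, with the case $\beta=3/4$ added. The following inequality takes the place of the singular integral estimate \cite[Lemma 4]{Liu}.

\begin{Lemma}\label{lem:square}
Let $q\in L^1\cap L^\infty$ with $|q|$ even, and let $K=T[q,w]$ be square integrable. Then the operator $K^2=K\circ K$ satisfies
\[
\|K^2\|_2\le\|q\|_1\,\|T[q,w^2]\|_2 .
\]
\end{Lemma}

\section{Concluding remarks}\label{sec:concl}
The two critical values of $\beta$ have the same origin. Lemma \ref{lem:HS} asks for a weight that is square integrable at infinity. For the weight $\lambda^{\beta-1}$ this means $\beta<1/2$, the range in which the rescaled kernels converge. For the squared weight in Lemma \ref{lem:square} it means $\beta<3/4$, the range in which the rate in Theorem \ref{thm:2} depends on $\beta$. We have not tried to remove the loss of $\varepsilon$ in the exponents. Accepting it keeps Lemma \ref{lem:smooth} short.

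\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:rep}}
(a) By the definition of $Q$,
\[
Y(t)-\E Y(t)=Q\big(4e^{it(\lambda-\mu)}\sqrt{f(\lambda)f(\mu)}\big).
\]
The filter $\mathcal W_s$ removes the mean and multiplies this kernel by its transfer function at $\lambda-\mu$. Hence $\mathcal W_sY(st)=Q(T[\phi_t(s\,\cdot),f])$. The unitary dilation $a\mapsto s^{-1/2}a(\cdot/s)$ preserves the joint law of the variables $W(a)$. It sends a kernel $K$ to $s^{-1}K(\cdot/s,\cdot/s)$, so it sends $T[\phi_t(s\,\cdot),f]$ to $T[\phi_t,s^{-1}f(\cdot/s)]$.

(b) We have $\theta\cdot V_w=\mathrm{Re}\sum_k(\theta_{2k-1}+i\theta_{2k})A_w(t_k)$ and $\mathrm{Re}\,Q(K)=Q(\frac12(K+K^*))$. This gives the formula and the self-adjointness. The function $\hp$ has no zero on some interval in $(0,\infty)$. For $\theta\ne0$, the sum in \eqref{eq:q} is a nonzero entire function, because the $t_k$ are distinct. So it does not vanish identically on that interval. \qed

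\subsection{Proof of Lemma \ref{lem:HS}}
Write $w=w_1+w_2$ with $w_1=w1_{(0,1]}$, and expand $\iint|q(\lambda-\mu)|^2w(\lambda)w(\mu)\,d\lambda\,d\mu$ into four terms. The term in $w_1,w_1$ is at most $\|q\|_\infty^2\|w_1\|_1^2$. By Young's inequality, the term in $w_2,w_2$ is at most $\|q\|_2^2\|w_2\|_2^2$. By the Cauchy--Schwarz inequality, each mixed term is at most
\[
\|w_1\|_1\,\|q^2\|_2\,\|w_2\|_2\le\|q\|_\infty\|w_1\|_1\cdot\|q\|_2\|w_2\|_2 .
\]
These four bounds add up to the square of the asserted bound. \qed

\subsection{Proof of Lemma \ref{lem:smooth}}
(a) For $|x|\le1/2$ we have $e^{-x}/(1-x)\le e^{x^2}$. Therefore $\E e^{\pm Q(K)}\le e^{1/4}$ for self-adjoint $K$ with $\|K\|_2\le1/2$. Applied to a small fixed multiple of each coordinate of $B_s$, this bounds all the moments. Next, if $\kappa_j$ are the eigenvalues of $K_{s,\theta}$, then by \eqref{eq:cf},
\[
|\E e^{i\theta\cdot B_s}|^{-2}=\prod_j(1+\kappa_j^2)\ge1+\frac1{m!}\sum_{j_1,\dots,j_m\text{ distinct}}\kappa_{j_1}^2\cdots\kappa_{j_m}^2\ge1+\frac{R_m(K_{s,\theta})^{2m}}{m!}.
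\]
For the last step, sum over one index at a time. Each such sum omits fewer than $m$ eigenvalues, so it is at least $R_m(K_{s,\theta})^2$. The right-hand side is $\gtrsim(1+|\theta|)^{2m}$.

(b) Put $\gamma=\varepsilon/(d+2)$ and fix $m$ with $\gamma m>d+6$. The difference of the characteristic functions is $\lesssim\eta_s(1+|\theta|)^6$, and it is also $\lesssim(1+|\theta|)^{-m}$. Taking a weighted geometric mean, it is $\lesssim\eta_s^{1-\gamma}(1+|\theta|)^{6-\gamma m}$, which is integrable in $\theta$. By Fourier inversion, $B_s$ and $B_s'$ have densities $p_s,p_s'$ for large $s$, and $\|p_s-p_s'\|_\infty\lesssim\eta_s^{1-\gamma}$. Split the integral below at $|x|=\rho:=\eta_s^{-\gamma}$, and use the moments of order $m+1$ on $\{|x|>\rho\}$:
\[
\Delta(B_s,B_s')\le\int(1+|x|)\,|p_s-p_s'|\,dx\lesssim\rho^{d+1}\eta_s^{1-\gamma}+\rho^{-m}\lesssim\eta_s^{1-\varepsilon}.\tag*{\qed}
\]

\subsection{Proof of Theorem \ref{thm:1}}
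A repeated time only duplicates a coordinate, so we may assume that the $t_k$ are distinct. Put
\[
w_s(\lambda)=\frac{s^{\beta-1}f(\lambda/s)}{L(s)}=w_\infty(\lambda)\frac{L(s/\lambda)}{L(s)},
\qquad K_{s,\theta}=T[q_\theta,w_s]\quad(s\le\infty).
\]
By Lemma \ref{lem:rep}(a), $Z_s$ has the finite-dimensional distributions of $|A_{w_s}|^2$. It therefore suffices to show that $\Delta(V_{w_s},V_{w_\infty})\lesssim g_\tau(s)^{1-\varepsilon}$.

\medskip\noindent$\bullet$ \textit{The kernels converge.}
Choose $\delta>0$ with $2\delta<\beta$ and $\delta-\tau<(1-2\beta)/4$, and let $\omega(\lambda)=\max(\lambda^{-\delta},\lambda^{\delta-\tau})\ge1$. Then $\omega^2w_\infty$ is integrable on $(0,1)$ and square integrable on $(1,\infty)$, and so is $w_\infty$. Lemma \ref{lem:L} in the appendix gives $|w_s/w_\infty-1|\lesssim g_\tau(s)\,\omega$. Since $|\sqrt{xy}-1|\le\max(|x-1|,|y-1|)$ and $\max(\omega(\lambda),\omega(\mu))\le\omega(\lambda)\omega(\mu)$, we have pointwise
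\[
|K_{s,\theta}-K_{\infty,\theta}|\lesssim g_\tau(s)\,T[\,|q_\theta|,\omega^2w_\infty].
\]
Lemma \ref{lem:HS} now yields
\begin{equation}\label{eq:conv}
\|K_{\infty,\theta}\|_2\lesssim|\theta|,\qquad\|K_{s,\theta}-K_{\infty,\theta}\|_2\lesssim g_\tau(s)|\theta| .
\end{equation}

\noindent$\bullet$ \textit{The limit kernels have infinite rank.}
Let $\theta\neq0$, and pick $u>0$ with $q_\theta(u)\ne0$. Suppose that $K_{\infty,\theta}$ has rank less than $m$. Then $\det[K_{\infty,\theta}(\lambda_j,\mu_l)]_{j,l\le m}$ vanishes for almost every choice of points, and hence for every choice, by continuity of the kernel. Take $\lambda_j=u+ja$ and $\mu_l=la$ with $a>0$, and divide the rows and columns by the weights. This gives
\[
\det\big[q_\theta(u+(j-l)a)\big]_{j,l\le m}=0 .
\]
As $a\to\infty$, the matrix tends to $q_\theta(u)$ times the identity, a contradiction.

\medskip\noindent$\bullet$ \textit{Comparison of the laws.}
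For each $m$, the function $\theta\mapsto R_m(K_{\infty,\theta})$ is thus positive on the unit sphere. It is continuous and homogeneous, so $R_m(K_{\infty,\theta})\gtrsim|\theta|$. By \eqref{eq:conv}, also $R_m(K_{s,\theta})\gtrsim|\theta|$. Lemma \ref{lem:smooth}(a) shows that $(V_{w_s})$ and the constant family $(V_{w_\infty})$ are uniformly smooth. Finally,
\[
|\E e^{i\theta\cdot V_{w_s}}-\E e^{i\theta\cdot V_{w_\infty}}|\le\E|Q(K_{s,\theta}-K_{\infty,\theta})|\le\|K_{s,\theta}-K_{\infty,\theta}\|_2\lesssim g_\tau(s)|\theta| .
\]
Lemma \ref{lem:smooth}(b) gives the total variation bound. The Kolmogorov bound follows with $\varepsilon=7/9$. \qed

\subsection{Proof of Lemma \ref{lem:square}}
The kernel of $K^2$ is bounded in modulus by $\sqrt{w(\lambda)w(\nu)}\,M(\lambda,\nu)$, where
\[
M(\lambda,\nu)=\int_0^\infty|q(\lambda-\mu)|\,w(\mu)\,|q(\mu-\nu)|\,d\mu=M(\nu,\lambda).
\]
For fixed $\lambda$, the function $M(\lambda,\cdot)$ is the convolution of $|q|$ with $|q(\lambda-\cdot)|\,w$. Use $2w(\lambda)w(\nu)\le w(\lambda)^2+w(\nu)^2$ and the symmetry of $M$, and then Young's inequality in $\nu$:
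\[
\|K^2\|_2^2\le\iint w(\lambda)^2M(\lambda,\nu)^2\,d\nu\,d\lambda\le\|q\|_1^2\iint w(\lambda)^2|q(\lambda-\mu)|^2w(\mu)^2\,d\mu\,d\lambda .\tag*{\qed}
\]

\subsection{Proof of Theorem \ref{thm:2}}
Put $v_s=s^{-1/2}f(\cdot/s)$ and $K_{s,\theta}=T[q_\theta,v_s]$. Let $\mathbf N_s$ be the centered normal vector with the same covariance matrix as $V_{v_s}$. By Lemma \ref{lem:rep}(a), $s^{1/2}U[s]Y(s\,\cdot)$ has the finite-dimensional distributions of $|A_{v_s}|$.

Fix $b$ with $1/2<b<\min(\beta,3/4)$. Since $L(x)\le Cx^{\beta-b}$ for $x\ge1$, we have $f(\lambda)\le C\lambda^{b-1}$ on $(0,1]$. On $[1,\infty)$ the function $f$ is bounded and integrable. In particular, $f\in L^2(\R)$.

\medskip\noindent$\bullet$ \textit{The covariance.}
The function $r(x)=\int_0^\infty f(\mu+x)f(\mu)\,d\mu$ is bounded and continuous on $[0,\infty)$, and $r(0)=\frac12\|f\|_2^2$. By dominated convergence,
\[
\mathrm{Var}(\theta\cdot\mathbf N_s)=\|K_{s,\theta}\|_2^2=2\int_0^\infty|q_\theta(u)|^2r(u/s)\,du\longrightarrow\|f\|_2^2\int_0^\infty|q_\theta(u)|^2du .
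\]
Expanding the squared modulus of \eqref{eq:q} gives $\int_0^\infty|q_\theta|^2=16\,\theta^{\top}\Psi\theta$. So the covariance matrices converge to $16\|f\|_2^2\Psi$, and $\Psi$ is positive definite by Lemma \ref{lem:rep}(b). Consequently $|\theta|\lesssim\|K_{s,\theta}\|_2\lesssim|\theta|$, and $(\mathbf N_s)$ is uniformly smooth.

\medskip\noindent$\bullet$ \textit{The eigenvalues are small.}
Let $\kappa_j$ be the eigenvalues of $K_{s,\theta}$. By Lemmas \ref{lem:square} and \ref{lem:HS},
\begin{equation}\label{eq:four}
\Big(\sum_j\kappa_j^4\Big)^{1/2}=\|K_{s,\theta}^2\|_2\lesssim|\theta|^2\bigg[\int_0^{1/s}f^2+\Big(\frac1s\int_{1/s}^\infty f^4\Big)^{1/2}\bigg]\lesssim s^{1-2b}|\theta|^2 .
\end{equation}
The last step uses $\int_0^{1/s}f^2\lesssim s^{1-2b}$ and $\int_{1/s}^\infty f^4\lesssim s^{3-4b}$. Hence $\kappa_1^2\lesssim s^{1-2b}|\theta|^2$, and for each $m$,
\[
R_m(K_{s,\theta})^2\ge\|K_{s,\theta}\|_2^2-m\kappa_1^2\gtrsim|\theta|^2 .
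\]
By Lemma \ref{lem:smooth}(a), $(V_{v_s})$ is uniformly smooth.

\medskip\noindent$\bullet$ \textit{Comparison of the laws.}
Let $\sigma$ be an independent uniform random sign. The characteristic function of $\sigma V_{v_s}$ is the real part of that of $V_{v_s}$, so $(\sigma V_{v_s})$ is uniformly smooth too. By \eqref{eq:cf},
\[
\E e^{i\theta\cdot\sigma V_{v_s}}=e^{-\frac12\sum\log(1+\kappa_j^2)}\cos\Big(\sum_j(\kappa_j-\arctan\kappa_j)\Big),
\qquad\E e^{i\theta\cdot\mathbf N_s}=e^{-\frac12\sum\kappa_j^2}.
\]
We use $0\le x^2-\log(1+x^2)\le x^4/2$, $|x-\arctan x|\le|x|^3/3$ and $1-\cos x\le x^2/2$. Together with the Cauchy--Schwarz inequality and \eqref{eq:four}, they bound the difference of the two characteristic functions by
\[
\frac14\sum_j\kappa_j^4+\frac1{18}\Big(\sum_j|\kappa_j|^3\Big)^2\le\Big(\frac14+\frac1{18}\sum_j\kappa_j^2\Big)\sum_j\kappa_j^4\lesssim s^{2-4b}(1+|\theta|)^6 .
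\]
Lemma \ref{lem:smooth}(b) gives $\Delta(\sigma V_{v_s},\mathbf N_s)\lesssim s^{(2-4b)(1-\varepsilon')}$ for every $\varepsilon'\in(0,1)$.

The map $x\mapsto\big((x_{2k-1}^2+x_{2k}^2)^{1/2}\big)_{k\le n}$ preserves the Euclidean norm, so it does not increase $\Delta$. It is even, so it takes the same value at $\sigma V_{v_s}$ and at $V_{v_s}$. Choosing $b$ close to $\min(\beta,3/4)$ and $\varepsilon'$ small proves \eqref{eq:clt}.

For \eqref{eq:W}, note that $y\mapsto\sum_kc_ky_k$ is $1$-Lipschitz. If $\beta\ge3/4$, take $\varepsilon=1/2$. If $\beta<3/4$, take $\varepsilon=\beta-1/2$ and use $s^{-\varepsilon}\lesssim L^2(s)$. \qed

\appendix
\section{A lemma about the slowly varying function $L$}
We use two standard facts about a function $F$ that is regularly varying of index $\alpha$ \cite[Proposition 1.3.6 and Theorem 1.5.6]{BGT}. For each $\delta>0$, we have $x^{\delta-\alpha}F(x)\to\infty$ and $x^{-\delta-\alpha}F(x)\to0$ as $x\to\infty$. Moreover, there is an $x_0$ such that $F(x)\le2F(y)(y/x)^{\delta-\alpha}$ whenever $y\ge x\ge x_0$ (Potter's bound). The following is a variant of \cite[Lemmas 5 and 6]{Liu}.

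\begin{Lemma}\label{lem:L}
Under Assumption \ref{ass}, for every $\delta>0$,
\[
\left|\frac{L(s/\lambda)}{L(s)}-1\right|\lesssim g_\tau(s)\max(\lambda^{-\delta},\lambda^{\delta-\tau}),\qquad\lambda>0 .
\]
\end{Lemma}

\begin{proof}
The integral in Assumption \ref{ass}(ii) is at most $\log\eta$. For $\lambda\le1$, take $x=s$ and $\eta=1/\lambda$ there to get the claim.

For $\lambda>1$, put $x=s/\lambda$ and fix a sufficiently large $x_0$. If $x\ge x_0$, then Assumption \ref{ass}(ii) and Potter's bound for $Lg_\tau$ give
\[
|L(x)-L(s)|\le CL(x)g_\tau(x)\log\lambda\lesssim L(s)g_\tau(s)\lambda^{\delta/2-\tau}\log\lambda\lesssim L(s)g_\tau(s)\lambda^{\delta-\tau}.
\]
If $x<x_0$, then $L(x)$ is bounded and $s<x_0\lambda$. Both $g_\tau(s)s^{\delta-\tau}$ and $L(s)g_\tau(s)s^{\delta-\tau}$ tend to infinity, so
\[
\left|\frac{L(x)}{L(s)}-1\right|\lesssim1+\frac1{L(s)}\lesssim g_\tau(s)s^{\delta-\tau}\lesssim g_\tau(s)\lambda^{\delta-\tau}.\qedhere
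\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{ALOV} V. Anh, N. Leonenko, A. Olenko, V. Vaskovych, On rate of convergence in non-central limit theorems, Bernoulli 25 (2019) 2920--2948.
\bibitem{BCP} V. Bally, L. Caramellino, G. Poly, Regularization lemmas and convergence in total variation, arXiv:1907.12328.
\bibitem{BBNP} H. Bierm\'e, A. Bonami, I. Nourdin, G. Peccati, Optimal Berry--Esseen rates on the Wiener space: the barrier of third and fourth cumulants, arXiv:1109.1546.
\bibitem{BGT} N. H. Bingham, C. M. Goldie, J. L. Teugels, Regular Variation, Cambridge University Press, 1989.
\bibitem{CCL} H. Chen, Y. Chen, Y. Liu, Optimal Sobolev rate for Gaussian density approximation of Wiener chaos vectors, arXiv:2609.07066.
\bibitem{Esseen} C.-G. Esseen, Fourier analysis of distribution functions, Acta Math. 77 (1945) 1--125.
\bibitem{HMP1} R. Herry, D. Malicet, G. Poly, Superconvergence phenomenon in Wiener chaoses, arXiv:2303.02628.
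\bibitem{HMP2} R. Herry, D. Malicet, G. Poly, Regularity of laws via Dirichlet forms: application to quadratic forms in independent and identically distributed random variables, arXiv:2303.09488.
\bibitem{IR} I. Ivkovic, M. R\'asonyi, Rate estimates for weighted total variation norm in terms of Wasserstein distances, arXiv:2506.16088.
\bibitem{KS} M. Kac, A. J. F. Siegert, On the theory of noise in radio receivers with square law detectors, J. Appl. Phys. 18 (1947) 383--397.
\bibitem{Liu} G.-R. Liu, Convergence rate analysis in limit theorems for nonlinear functionals of the second Wiener chaos, arXiv:2312.05882.
\bibitem{Major} P. Major, Multiple Wiener--It\^o Integrals, Lecture Notes in Mathematics 849, Springer, 1981.
\bibitem{NP} I. Nourdin, G. Peccati, Normal Approximations with Malliavin Calculus, Cambridge University Press, 2012.
\bibitem{Ras} M. R\'asonyi, Rate estimates for total variation distance with applications, arXiv:2412.04013.
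\bibitem{Zin} R. Zintout, Total variation distance between two double Wiener--It\^o integrals, arXiv:1302.1171.
\end{thebibliography}

\end{document}
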